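\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fil}{Fil}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tM}{\tilde{\mathcal{M}}}
\newcommand{\tp}{\tilde{p}}
\newcommand{\alg}{\mathrm{alg}}
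\newcommand{\an}{\mathrm{an}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\renewcommand{\theenumi}{\roman{enumi}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\title{The generalized cuspidal $1$-motive and its Cartier dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lecouturier lifted the cuspidal divisors of a modular curve to its generalized Jacobian in two ways, one algebraic and one analytic, and compared the lifts up to torsion for congruence subgroups. We compute their difference exactly for every finite index subgroup of $\SL_2(\ZZ)$. It is an explicit sign, and the two resulting $1$-motives are Cartier dual to each other. For $X_0(p)$ they coincide, so the generalized cuspidal $1$-motive is self-dual. We also determine the rank of the period map on mixed modular symbols for every congruence subgroup and, for every finite index subgroup, the cokernel of the Manin map and the discriminant and denominator of the duality pairing.
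\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\subsection*{Overview and motivations}
Let $\Gamma\subset\SL_2(\ZZ)$ be a subgroup of finite index. We always assume $-1\in\Gamma$, so that $\Gamma_1(N)$, for instance, stands for $\pm\Gamma_1(N)$. Let $X$ be the compact modular curve, $g(\Gamma)$ its genus, $\cC$ the set of its $c(\Gamma)$ cusps, and $Y=X-\cC$. Write $e_c$ for the width of a cusp $c$ and $d_\Gamma$ for the gcd of the widths. The letter $N$ denotes a common multiple of the widths; for a congruence subgroup we also require $\Gamma(N)\subset\Gamma$. Put $S=\mat0{-1}10$, $T=\mat1101$ and $U=TS$.

The group $\tM$ of \textit{mixed modular symbols} of Emmanuel Lecouturier \cite{Lec} is the largest torsion-free abelian group with generators $\{g,g'\}$, for $g,g'\in\SL_2(\ZZ)$, and relations
\[
\{g,g'\}+\{g',g''\}=\{g,g''\},\qquad \{g,\pm gT^n\}=n\{g,gT\},\qquad \{\gamma g,\gamma g'\}=\{g,g'\}\quad(\gamma\in\Gamma).
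\]
It is free of rank $2g(\Gamma)+2c(\Gamma)-2=\dim_\RR M_2(\Gamma)$. Given $f\in M_2(\Gamma)$, let $F$ be a primitive of $\omega_f=2\pi i f(z)\,dz$ on the upper half-plane $\mathfrak H$. Writing $z=x+iy$, there are constants $F^*(g)$ such that
\begin{equation}\label{eq:reg}
F(gz)=F^*(g)+2\pi i\,a_0(f|g)\,z+O(e^{-2\pi y/N})\qquad(y\to\infty).
\end{equation}
The \textit{period map} $\tp:\tM\to\Hom_\CC(M_2(\Gamma),\CC)$ is given by $\tp(\{g,g'\})(f)=F^*(g')-F^*(g)$. This is the map of \cite{Lec}, as one sees by sending the base point of Stevens' cocycle \cite[\S2.3]{Ste} to $i\infty$.

When $\Gamma$ is a congruence subgroup, Lecouturier lifts the cuspidal divisors of degree zero to a quotient of the generalized Jacobian of $X$ in two ways. One lift uses uniformizers at the cusps and the other uses $\tp$. His comparison theorem says that they agree up to torsion, with a bound depending on the order of the cuspidal subgroup. One would like them to be equal. Our main result, Theorem \ref{thm:main}, shows that in general they are not. It gives the exact difference with no hypothesis on $\Gamma$, and it explains the discrepancy: each lift is the Cartier dual of the other. We first state three results on $\tM$ itself, two of which enter the proof.

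All references to \cite{Lec} are to the arXiv version of July 2019. We have not compared it with the journal version.

\subsection{The rank of the period map}
Suppose that $\Gamma(N)\subset\Gamma$. For $M\mid N$, let $\cF_M$ be the space of complex functions on the set of column vectors of order $M$ in $(\ZZ/M\ZZ)^2$. For a primitive Dirichlet character $\chi$ of conductor dividing $M$, let $\cF_M(\chi)$ consist of the $h\in\cF_M$ with $h(bv)=\chi(b)h(v)$ for all $b\in(\ZZ/M\ZZ)^\times$. Let $N_\chi$ be the largest divisor of $N$ having no prime factor $p$ with $\chi(p)=1$. Put
\[
r(\Gamma)=\sum_{p^a\|N}\bigl(\dim\cF_{p^a}(1)^\Gamma-1\bigr)+\sum_{\chi\ne1}\dim\cF_{N_\chi}(\chi)^\Gamma ,
\]
where $\chi$ runs over the non-trivial even primitive characters of conductor dividing $N$.

\begin{thm}\label{thm:period}
For every congruence subgroup $\Gamma$, the map $\tp\otimes\RR$ has rank $2g(\Gamma)+c(\Gamma)-1+r(\Gamma)$. If $\Gamma(N)\subset\Gamma\subset\Gamma_0(N)$, it is an isomorphism if and only if $N$ has at most one prime factor.
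\end{thm}

That $\tp\otimes\RR$ is an isomorphism in prime power level is \cite[Theorem 1.1]{Lec}.

\subsection{Manin symbols}
Let $\mathcal Q$ be the quotient of $\tM$ by the subgroup generated by the Manin symbols $\{g,gS\}$.

\begin{thm}\label{thm:manin}
Let $\Gamma$ be arbitrary, and let $o$ be the number of its orbits on $\PP^1(\FF_2)$.
\begin{enumerate}
\item If $o\ge2$, then $\mathcal Q\simeq\ZZ^{o-1}$.
\item Suppose $o=1$. If $X$ has no elliptic point of order $3$ and $3$ divides $[\SL_2(\ZZ):\Gamma]/d_\Gamma$, then $\mathcal Q\simeq\ZZ/3\ZZ$. Otherwise $\mathcal Q=0$.
\end{enumerate}
\end{thm}

For $\Gamma_0(N)$ and $\Gamma_1(N)$ with $N$ odd, the Manin symbols therefore generate a subgroup of index $1$ or $3$. This was proved for powers of a prime $p\ge5$ in \cite[Theorem 1.2]{Lec}. For general odd $N$, the finiteness of the index is left open in \cite[Remark 2.3]{Lec}.

\subsection{Duality and the Petersson product}
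For $\varphi_1,\varphi_2\in\Hom(\tM,\CC)$, define vectors $s(g)=(\varphi_j(\{g,gS\}))_{j=1,2}$ and $t(g)=(\varphi_j(\{g,gT\}))_{j=1,2}$ of $\CC^2$. Writing $\wedge$ for the determinant of two vectors, the alternating pairing of \cite[\S1.4]{Lec} is
\begin{equation}\label{eq:pairing}
\langle\varphi_1,\varphi_2\rangle=\frac16\sum_{g\in\Gamma\backslash\SL_2(\ZZ)}\bigl(s(g)\wedge s(gT)+4\,s(g)\wedge t(g)\bigr).
\end{equation}
(For a group not containing $-1$, the sum in \cite{Lec} is twice the one attached to $\pm\Gamma$.) Each $\alpha\in\GL_2^+(\QQ)$ gives a double coset operator $T_\alpha$ on $V=\tM\otimes\QQ$; see \S\ref{sec:general}. For a lattice $L\subset V$ we write $L^*=\Hom(L,\ZZ)$.

\begin{thm}\label{thm:pairing}
Let $\Gamma$ be arbitrary.
\begin{enumerate}
\item On $\tM^*$, the pairing \eqref{eq:pairing} has Pfaffian $\pm\frac1{d_\Gamma}\prod_{c\in\cC}e_c$.
\item Its values on $\tM^*$ lie in $\frac12\ZZ$. They lie in $\ZZ$ if and only if at most two cusps have odd width.
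\item For $\alpha\in\GL_2^+(\QQ)$ we have $\langle\varphi_1\circ T_\alpha,\varphi_2\rangle=\langle\varphi_1,\varphi_2\circ T_{\alpha^{-1}}\rangle$.
\item The radical of Zagier's extended Petersson product on $M_2(\Gamma)$ has complex dimension $\dim_\RR\Ker(\tp\otimes\RR)$. For a congruence subgroup, this is $c(\Gamma)-1-r(\Gamma)$.
\end{enumerate}
\end{thm}

In particular the pairing is always perfect over $\ZZ[\frac1{2N}]$. This is \cite[Theorem 1.3]{Lec} when all the cusps are real. Lecouturier expected the pairing to be integral, of determinant $\frac1{d_\Gamma}\prod e_c$, and compatible with the Hecke operators. His formula is thus correct for the Pfaffian, while integrality fails for $\Gamma_0(9)$, whose widths are $1,1,1,9$.

Vicen\c{t}iu Pa\c{s}ol and Alexandru Popa \cite[\S4]{PP2} decided the non-degeneracy of the Petersson product for $\Gamma_0(N)$ with $N$ squarefree and for several families of groups $\Gamma_1(N)$. The obstruction $\chi(p)=1$ is already visible in their computation. A related pairing, in which one argument is an ordinary modular symbol, is studied by Dominique Bernardi and Bernadette Perrin-Riou \cite{BPR}.

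\subsection{The comparison theorem}\label{intro:main}
Let $k\subset\CC$ be a number field over which $X$ and $j:X\to\PP^1$ are defined. Let $J^\#$ be the generalized Jacobian of $X$ with modulus $\cC$, and $\iota:(\CC^\times)^\cC\to J^\#(\CC)$ the map onto its torus. The kernel of $\iota$ is the diagonal. Integration of the forms $\omega_f$ gives the Abel--Jacobi isomorphism \cite[Chapter V]{Ser}
\[
\AJ:J^\#(\CC)\xrightarrow{\ \sim\ }\Hom_\CC(M_2(\Gamma),\CC)/H_1(Y,\ZZ).
\]
A \textit{marking} is a family $(g_c)_{c\in\cC}$ in $\SL_2(\ZZ)$ with $c=\Gamma g_c\infty$. It provides uniformizers $q_c(z)=\exp(2\pi i\,g_c^{-1}(z)/e_c)$. For $D=\sum n_c[c]$ in the group $\ZZ[\cC]^0$ of cuspidal divisors of degree zero, put
\[
\delta^{\alg}(D)=\text{the class of }(q_c^{n_c})_{c\in\cC},\qquad
\delta^{\an}(D)=\AJ^{-1}\Bigl(\sum_c n_c\,\tp(\{1,g_c\})\Bigr).
\]
The meaning of the first expression is recalled in \S\ref{sec:comparison}. These two maps $\ZZ[\cC]^0\to J^\#(\CC)$ define $1$-motives $\MM^{\alg}$ and $\MM^{\an}$. Their projections to $J^\natural=J^\#/\iota(\mu_N^\cC)$ do not depend on the marking. For congruence subgroups, the projections are the maps $\delta^{\natural,\alg}$ and $\delta^{\natural,\an}$ of \cite{Lec}. We say that the marking is defined over $k$ if $\Aut(\CC/k)$ permutes the $q_c$ modulo principal units. This always holds after a finite extension of $k$.

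\begin{thm}\label{thm:main}
Let $\Gamma$ be any finite index subgroup of $\SL_2(\ZZ)$, with any marking.
\begin{enumerate}
\item For all $D=\sum n_c[c]\in\ZZ[\cC]^0$, we have in $J^\#(\CC)$
\[
\delta^{\alg}(D)=\delta^{\an}(D)+\iota\bigl(((-1)^{n_c})_{c\in\cC}\bigr).
\]
Hence $\delta^{\alg}=\delta^{\an}$ if and only if $c(\Gamma)\le2$, and $\delta^{\natural,\alg}=\delta^{\natural,\an}$ if and only if $c(\Gamma)\le2$ or $N$ is even.
\item The pairing \eqref{eq:pairing} induces an isomorphism from the Cartier dual of $\MM^{\an}$ to $\MM^{\alg}$. It is defined over $k$ if the marking is.
\item The $1$-motive $[\ZZ[\cC]^0\to J^\#/\iota(\prod_c\mu_{e_c})]$ induced by $\delta^{\an}$ is independent of the marking and defined over $k$. Its Betti realization is $\tM$.
\item If $\Gamma$ is a congruence subgroup, the images of $\delta^{\alg}$ and $\delta^{\an}$ have rank $r(\Gamma)$, and $\tp(\tM)$ is discrete. In particular, these maps are injective if and only if $\tp\otimes\RR$ is an isomorphism.
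\end{enumerate}
\end{thm}

For comparison, \cite[Theorem 1.4]{Lec} treats congruence subgroups. It states that $\delta^{\natural,\alg}-\delta^{\natural,\an}$ is killed by $n^2$, where $n$ is the order of the cuspidal subgroup, and that the difference consists of undetermined signs when $N$ is odd and the cusps are real. The first statement needs an extra factor $2$ in some cases (Remark \ref{rem:sign}). The proof in \cite{Lec} rests on the Manin--Drinfeld theorem, which we do not use for (i)--(iii).

The $1$-motives attached to a curve with two \emph{disjoint} finite sets of points are classical; see \cite[\S10.3]{Del74} and \cite[\S5]{IY}. Here the two sets coincide, and we separate them by tangential base points, an idea due to Pierre Deligne \cite[\S15]{Del89}. The analogous regularization of real height pairings, which does not see the sign, is studied in \cite{BdJS}. Leading coefficients of modular units, which we use for (iv), were used by Takao Yamazaki and Yifan Yang \cite{YY} to study the rational torsion of $J^\#$ for $X_0(p^n)$.

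\subsection{Self-duality}
For $\Gamma_0(p)$, the marking $(1,S)$ gives the maps $\delta^{\#,\alg}$ and $\delta^{\#,\an}$ of \cite[\S3.2]{Lec}. The next result removes the sign ambiguity of \cite[Theorem 1.5]{Lec} and proves the self-duality expected in \cite[Remark 1.1]{Lec}.

\begin{thm}\label{thm:X0p}
Let $\Gamma=\Gamma_0(p)$ with $p$ prime. Then $\delta^{\#,\alg}=\delta^{\#,\an}$, and the generalized cuspidal $1$-motive $[\ZZ\to J^\#]$ is isomorphic over $\QQ$ to its Cartier dual.
\end{thm}

The same remark asks whether the $\ell$-adic Tate module $\mathcal V_\ell$ of the $1$-motive $\delta^{\natural,\alg}$ is self-dual up to twist when $\ell\nmid N$, notably for $\Gamma_1(p)$. At $\ell=2$ the sign matters, and we use the following condition.
\begin{itemize}
\item[(H)] $\Gamma$ contains $\Gamma(N)$, and there is an integral matrix $\alpha$ of determinant $2$, normalizing $\Gamma$ modulo $N$, whose Hecke correspondence on $X$ is defined over $k$.
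\end{itemize}
For odd $N$ it holds, with $\alpha=\mat1002$, for $\Gamma_0(N)$ and $\Gamma_1(N)$ over $\QQ$ and for $\Gamma(N)$ over $\QQ(\zeta_N)$.

\begin{thm}\label{thm:ladic}
Let $\Gamma$ be arbitrary and let $\ell\nmid N$ be a prime. If $\ell=2$, assume \textup{(H)}. Then there is a perfect $\Gal(\overline\QQ/k)$-equivariant pairing $\mathcal V_\ell\times\mathcal V_\ell\to\ZZ_\ell(1)$. For $\Gamma_0(N)$ and $\Gamma_1(N)$, the adjoint of a Hecke operator on $\mathcal V_\ell\otimes\QQ$ is its conjugate by the Atkin--Lehner involution $W_N$.
\end{thm}

We have not been able to decide whether (H) can be dropped.

\section{Mixed modular symbols}

\subsection{General properties}\label{sec:general}
Let $\partial:\tM\to\ZZ[\cC]^0$ and $\pi:\tM\to H_1(X,\cC,\ZZ)$ be the surjections sending $\{g,g'\}$ to $[\Gamma g'\infty]-[\Gamma g\infty]$ and to the path from $g\infty$ to $g'\infty$. We use the following facts from \cite[Proposition 2.2]{Lec}.
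\begin{itemize}
\item The map $\gamma\mapsto\{1,\gamma\}$ embeds $H_1(Y,\ZZ)$ in $\tM$. On this subgroup $\tp$ is integration, and it is injective.
\item The symbol $\tau(g)=\{g,gT\}$ depends only on $c=\Gamma g\infty$; call it $\tau_c$. The element $\gamma_c=e_c\tau_c$ is the class of a small positive loop around $c$.
\item $\Ker\partial=H_1(Y,\ZZ)+\sum_c\ZZ\tau_c$.
\item $\Ker\pi$ is generated by the $\tau_c$, with the single relation $\sum_c(e_c/d_\Gamma)\tau_c=0$.
\end{itemize}
Put $\sigma(g)=\{g,gS\}$. Since $\{g,gU\}=\tau(g)-\sigma(gU)$ and $U^3=-1$, we have
\begin{equation}\label{eq:relations}
\sigma(gS)=-\sigma(g),\qquad\tau(gT)=\tau(g),\qquad\sum_{i=0}^2\sigma(gU^i)=\sum_{i=0}^2\tau(gU^i).
\end{equation}

As in \cite[\S2.3]{Lec}, the symbols extend to $\GL_2^+(\QQ)$. For $g=h\mat ab0d$ with $h\in\SL_2(\ZZ)$, put
\begin{equation}\label{eq:extension}
\{1,g\}=\{1,h\}+\tfrac bd\,\tau(h)\in V,
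\end{equation}
which does not depend on the decomposition, and put $\{g,g'\}=\{1,g'\}-\{1,g\}$. The three defining relations remain true. So if $\Gamma\alpha\Gamma=\bigsqcup_i\Gamma\alpha_i$, the formula $T_\alpha\{g,g'\}=\sum_i\{\alpha_ig,\alpha_ig'\}$ defines an endomorphism of $V$. It induces the usual action of the correspondence on $H_1(Y,\ZZ)$ and $H_1(X,\cC,\ZZ)$, and $\tp(T_\alpha m)(f)=\tp(m)(\sum_if|\alpha_i)$.

Fix a marking. Define $\nu:V\to V$ by $\nu(m)=\sum n_c\gamma_c$ if $\partial m=\sum n_c[c]$, so that $\nu^2=0$. Consider the two lattices
\[
\Lambda=H_1(Y,\ZZ)+\sum_{c,c'}\ZZ\{g_c,g_{c'}\},\qquad\Lambda'=(1+\tfrac12\nu)\Lambda .
\]
Both are extensions of $\ZZ[\cC]^0$ by $H_1(Y,\ZZ)$. The group $H_1(Y,\ZZ)\cap\Ker\pi$ is generated by the $\gamma_c$. Hence $\tM/\Lambda\simeq\Ker\partial/H_1(Y,\ZZ)$ is the quotient of $\bigoplus_c\ZZ/e_c\ZZ$ by the element $(e_c/d_\Gamma)_c$, which has order $d_\Gamma$. Thus
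\begin{equation}\label{eq:index}
[\tM:\Lambda]=\frac1{d_\Gamma}\prod_ce_c .
\end{equation}

\subsection{The rank of the period map}\label{sec:period}
For $f\in M_2(\Gamma)$, let $\varphi_f\in\Hom(\tM,\CC)$ be the map $m\mapsto\tp(m)(f)$. For any $\Gamma$, the cokernel of $\tp\otimes\RR$ is dual to the real vector space
\[
\mathcal N=\{f\in M_2(\Gamma):\ \Re\varphi_f=0\}.
\]

\begin{proof}[Proof of Theorem \ref{thm:period}]
Let $\mathcal U=\mathcal O(Y)^\times/\CC^\times$. By the Manin--Drinfeld theorem, $\dv$ identifies $\mathcal U\otimes\QQ$ with $\QQ[\cC]^0$. For a unit $u$, let $u_c$ be the leading coefficient of its expansion in $q_c$. Its absolute value does not depend on the marking. Define
\[
\cL:\mathcal U\to\RR^\cC/\RR,\qquad\cL(u)=(\log|u_c|)_c .
\]
If $\omega_f=d\log u$ and $\partial m=\sum n_c[c]$, then \eqref{eq:reg} gives $\Re\varphi_f(m)=\sum n_c\log|u_c|$.

Let $f\in\mathcal N$. The residues of $\omega_f$ are real, so they are the residues of $d\log u$ for a unique $u\in\mathcal U\otimes\RR$. The form $\omega_f-d\log u$ is holomorphic on $X$ with purely imaginary periods, hence zero. Therefore $\mathcal N\simeq\Ker(\cL\otimes\RR)$, and we must show that $\cL\otimes\CC$ has rank $r(\Gamma)$.

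Attach to the cusp $\Gamma(N)g\infty$ the first column of $g$ modulo $N$. Functions on the cusps of $\Gamma(N)$ then become the even elements of $\cF_N$. We view $\cF_M$ as a subspace of $\cF_N$ for $M\mid N$.

\begin{lem}\label{lem:image}
For the group $\Gamma(N)$, the image of $\cL\otimes\CC$ in $\cF_N/\CC$ is
\[
\mathcal R=\bigoplus_{p^a\|N}\bigl(\cF_{p^a}(1)/\CC\bigr)\ \oplus\bigoplus_{\chi\ne1\text{ even}}\cF_{N_\chi}(\chi).
\]
\end{lem}

\begin{proof}
We recall the Siegel functions $\mathfrak g_a$, indexed by non-zero row vectors $a\in(\frac1N\ZZ/\ZZ)^2$ \cite[Chapter 2]{KL}. The $\mathfrak g_a^{12N}$ are units of level $N$ which span $\mathcal U\otimes\QQ$, and $\mathfrak g_a^{12N}\circ g=\mathfrak g_{ag}^{12N}$ for $g\in\SL_2(\ZZ)$. Up to a root of unity, the leading coefficient of $\mathfrak g_a$ at $\infty$ is $1-e^{2\pi ia_2}$ if $a_1=0$, and $1$ otherwise.

Let $a$ have order $M>1$. Write $a=\frac1M(-w_2,w_1)$, where $w$ is a column vector of order $M$. If $v$ is the first column of $g$, then $ag=(0,b/M)$ if and only if $w\equiv bv\pmod M$. So $\cL(\mathfrak g_a)=K_M(1_w)$, where $1_w$ is the characteristic function of $w$ and $K_M$ is the operator on $\cF_M$ given by
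\[
(K_Mh)(v)=\sum_{b\in(\ZZ/M\ZZ)^\times}\log|1-\zeta_M^b|\;h(bv),\qquad\zeta_M=e^{2\pi i/M}.
\]
The image of $\cL\otimes\CC$ is thus $\sum_{1<M\mid N}K_M\cF_M$ modulo constants.

On $\cF_M(\chi)$, the operator $K_M$ is the scalar $\kappa(M,\chi)=\sum_b\chi(b)\log|1-\zeta_M^b|$. This is zero for odd $\chi$. For $\chi=1$, it is $\log p$ if $M$ is a power of a prime $p$, and zero otherwise. For $\chi\neq1$ even of conductor $M_0$, the identity $\prod_{\zeta^p=1}(1-\zeta x)=1-x^p$ gives
\[
\kappa(M,\chi)=\kappa(M_0,\chi)\prod_{p\mid M}(1-\chi(p)).
\]
Moreover $\kappa(M_0,\chi)$ is a non-zero multiple of $L(1,\overline\chi)\ne0$ \cite[Theorem 4.9 and Corollary 4.4]{Was}. So in this case $\kappa(M,\chi)\ne0$ if and only if $M\mid N_\chi$.

Finally, $\cF_N(1)$ is the space of functions on $\prod_{p^a\|N}\PP^1(\ZZ/p^a\ZZ)$, and $\cF_{p^a}(1)$ consists of the functions of one coordinate. The sum of the spaces $\cF_{p^a}(1)/\CC$ is therefore direct.
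\end{proof}

The map $\cL\otimes\CC$ for $\Gamma(N)$ is $\SL_2(\ZZ/N\ZZ)$-equivariant, and the map for $\Gamma$ is its restriction to $\Gamma$-invariants. Taking invariants under a finite group is exact. So the image for $\Gamma$ is $\mathcal R^\Gamma$, which has dimension $r(\Gamma)$.

If $N$ has at most one prime factor, $\mathcal R$ contains all even functions, so $r(\Gamma)=c(\Gamma)-1$. Suppose that $\Gamma\subset\Gamma_0(N)$ and that two primes $p\ne p'$ divide $N$. The characteristic function of $\{v:v_2\equiv0\bmod pp'\}$ lies in $\cF_N(1)^\Gamma$. It is a product of non-constant functions of two different coordinates, so it is not a sum of functions of one coordinate. Hence its class is not in $\mathcal R$, and $r(\Gamma)<c(\Gamma)-1$.
\end{proof}

\subsection{Manin symbols}

\begin{proof}[Proof of Theorem \ref{thm:manin}]
We start as in \cite[Theorem 2.14]{Lec}. By Manin's theorem \cite{Man}, the map $\pi\circ\sigma:\ZZ[\Gamma\backslash\SL_2(\ZZ)]\to H_1(X,\cC,\ZZ)$ is onto, and its kernel is generated by the sums over the orbits of $S$ and of $U$. Since $\tM$ is torsion-free, \eqref{eq:relations} shows that $\sigma$ kills the former and agrees with $\tau$ on the latter. So $\mathcal Q$ is generated by the $\tau_c$, subject to the following relations:
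\begin{itemize}
\item[(a)] $\tau_{g\infty}+\tau_{g1}+\tau_{g0}=0$ for all $g\in\SL_2(\ZZ)$;
\item[(b)] $\tau_{g\infty}=0$ whenever $gUg^{-1}\in\Gamma$;
\item[(c)] $\sum_c(e_c/d_\Gamma)\tau_c=0$.
\end{itemize}

Let $A$ be the quotient of $\ZZ[\PP^1(\QQ)]$ by the elements $[g\infty]+[g1]+[g0]$, that is, by the sums of the vertices of the Farey triangles. Any two Farey triangles are joined by a chain of adjacent ones, so $[0]$ and $[\infty]$ generate $A$. The vertices of a Farey triangle are distinct modulo $2$, so $A$ surjects onto $\ZZ[\PP^1(\FF_2)]/([0]+[1]+[\infty])\simeq\ZZ^2$. This equivariant surjection is then an isomorphism.

The group defined by (a) alone is the group of coinvariants $A_\Gamma$. It is $\ZZ^2$, $\ZZ$ or $\ZZ/3\ZZ$ according as $o=3$, $2$ or $1$.

Suppose $o\ge2$. There is no relation (b), because $U$ is transitive on $\PP^1(\FF_2)$. Summing (a) over $\Gamma\backslash\SL_2(\ZZ)$ gives $3\sum e_c\tau_c=0$, so (c) holds in the torsion-free group $A_\Gamma$. This proves (i).

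Suppose $o=1$. Every $\tau_c$ maps to $1\in\ZZ/3\ZZ$. A relation (b) occurs exactly when $X$ has an elliptic point of order $3$, and $\sum e_c=[\SL_2(\ZZ):\Gamma]$. This proves (ii).
\end{proof}

\subsection{Duality and the Petersson product}\label{sec:duality}
Call a smooth closed $\Gamma$-invariant $1$-form $\omega$ on $\mathfrak H$ \textit{admissible} if, for each $g\in\SL_2(\ZZ)$, the form $g^*\omega$ is a constant multiple of $dx$ for $y$ large. We then define $\varphi_\omega\in\Hom(V,\CC)$ by
\begin{equation}\label{eq:phiomega}
\varphi_\omega(\{g,g'\})=\int_{g(iy)}^{g'(iy)}\omega\qquad(y\text{ large}).
\end{equation}
By \eqref{eq:extension}, this formula remains valid for $g,g'\in\GL_2^+(\QQ)$. Near a cusp $c$ we have $\omega=\varphi_\omega(\gamma_c)\,d\theta$, where $\theta=\frac1{2\pi}\arg q_c\in\RR/\ZZ$. In particular, the wedge product of two admissible forms vanishes near the cusps.

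For $h:\cC\to\CC$, let $\tilde h$ be a smooth function on $X$ equal to $h(c)$ near each cusp $c$. Then $d\tilde h$ is admissible and $\varphi_{d\tilde h}=h\circ\partial$.

Every $\varphi\in\Hom(V,\CC)$ equals $\varphi_\omega$ for some admissible form $\omega$ pulled back from $Y$. Indeed, represent $\varphi|_{H_1(Y,\ZZ)}$ by a closed form on $Y$, and add an exact form to get an admissible form $\omega_0$. Then $\varphi-\varphi_{\omega_0}$ vanishes on $\Ker\partial$, so it equals $h\circ\partial$ for some $h$. Take $\omega=\omega_0+d\tilde h$.

The next result is a variant of Riemann's bilinear relations.

\begin{prop}\label{prop:cup}
For admissible forms $\omega_1,\omega_2$, we have $\langle\varphi_{\omega_1},\varphi_{\omega_2}\rangle=\int_Y\omega_1\wedge\omega_2$.
\end{prop}

\begin{proof}
Take $R$ large. Remove from the ideal triangle $(0,1,\infty)$ the horoball $\{y>R\}$ and its images under $U$ and $U^2$. We get a hexagon $\Delta$, whose translates $g\Delta$, for $g\in\Gamma\backslash\SL_2(\ZZ)$, cover the support of $\omega_1\wedge\omega_2$ in $Y$ three times. In clockwise order, the vertices of $\Delta$ are the images of $iR$ under $S,1,T,U,UT,U^2$. The integrals $a_1,\dots,a_6\in\CC^2$ of $(\omega_1,\omega_2)$ along the successive sides of $g\Delta$ are
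\[
-s(g),\quad t(g),\quad-s(gU),\quad t(gU),\quad-s(gU^2),\quad t(gU^2).
\]

For a path $\beta$, put $I(\beta)=\int_\beta(F_1\,dF_2-F_2\,dF_1)$, where $F_j$ is the primitive of $\omega_j$ vanishing at the origin of $\beta$. Stokes' formula gives
\[
-2\int_{g\Delta}\omega_1\wedge\omega_2=\sum_{i<j}a_i\wedge a_j+\sum_{\text{sides }\beta}I(\beta).
\]
The quantity $I(\beta)$ is $\Gamma$-invariant, and changes sign when $\beta$ is reversed. It vanishes on the horocyclic sides, where both forms are constant multiples of $dx$. So the last sum disappears when we sum over $g$, the geodesic sides cancelling under $g\mapsto gS$.

Put $b=t-s$. By \eqref{eq:relations} we have $b(g)+b(gU)+b(gU^2)=0$, whence
\[
\sum_{i<j}a_i\wedge a_j=b(g)\wedge b(gU)-\sum_{i=0}^2s(gU^i)\wedge t(gU^i).
\]
With $\Sigma=\sum_gs(g)\wedge t(g)$, we obtain
\begin{equation}\label{eq:hexagon}
6\int_Y\omega_1\wedge\omega_2=3\Sigma-\sum_gb(g)\wedge b(gU).
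\end{equation}
We expand the last sum using $U=TS$ and \eqref{eq:relations}:
\begin{align*}
\textstyle\sum_gt(g)\wedge t(gU)&=\textstyle\sum_gt(g)\wedge t(gS)=0,\\
\textstyle\sum_gt(g)\wedge s(gU)&=\textstyle-\sum_gt(gT)\wedge s(gT)=\Sigma,\\
\textstyle\sum_gs(g)\wedge s(gU)&=\textstyle-\sum_gs(g)\wedge s(gT).
\end{align*}
For the remaining term, sum the identity $\bigl(\sum_is(gU^i)\bigr)\wedge\bigl(\sum_it(gU^i)\bigr)=0$ over $g$. This gives
\[
\Sigma+\sum_gs(g)\wedge t(gU)+\sum_gs(gU)\wedge t(g)=0,
\]
so $\sum_gs(g)\wedge t(gU)=0$. The right-hand side of \eqref{eq:hexagon} is therefore $4\Sigma+\sum_gs(g)\wedge s(gT)$.
\end{proof}

Let $Z$ be the compact surface obtained from $X$ by removing small discs $\{|q_c|<\varepsilon_c\}$. Its oriented boundary is $-\sum\gamma_c$. Proposition \ref{prop:cup} and Stokes' formula on $Z$ give
\begin{equation}\label{eq:boundary}
\langle\varphi,h\circ\partial\rangle=\sum_ch(c)\,\varphi(\gamma_c).
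\end{equation}
We shall also use the following identity, for closed forms $\omega_j$ and functions $\psi_j$:
\begin{equation}\label{eq:stokes}
\int_Z(\omega_1+d\psi_1)\wedge(\omega_2+d\psi_2)=\int_Z\omega_1\wedge\omega_2+\int_{\partial Z}(\psi_1\omega_2-\psi_2\omega_1+\psi_1\,d\psi_2).
\end{equation}

\begin{prop}\label{prop:perfect}
The pairing \eqref{eq:pairing} restricts to a perfect pairing $\Lambda^*\times\Lambda'^*\to\ZZ$.
\end{prop}

\begin{proof}
Write $\partial Z=B\cup B'$, where $B$ is the union of the half-circles $|\theta|\le\frac14$ and $B'$ is the union of the half-circles $|\theta-\frac12|\le\frac14$. By Lefschetz duality \cite[Theorem 3.43]{Hat}, the cup product
\[
H^1(Z,B;\ZZ)\times H^1(Z,B';\ZZ)\to H^2(Z,\partial Z;\ZZ)=\ZZ
\]
is a perfect pairing of free abelian groups.

The set $B$ retracts onto the points $\theta=0$, which lie on the rays $g_c(iy)$. So $H_1(Z,B;\ZZ)$ is identified with $\Lambda$, in such a way that integrating an admissible form $\omega$ along a chain with endpoints at $\theta=0$ computes $\varphi_\omega$. Moving an endpoint from $\theta=0$ to $\theta=\frac12$ adds $\frac12\varphi_\omega(\gamma_c)$ to the integral. Hence $H_1(Z,B';\ZZ)$ is identified with $\Lambda'$ in the same way, using chains with endpoints at $\theta=\frac12$. It remains to compare the cup product with \eqref{eq:pairing}.

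Let $\varphi_1\in\Lambda^*$ and $\varphi_2\in\Lambda'^*$ be represented by admissible forms $\omega_1,\omega_2$ on $Y$, and take the removed discs small enough. Choose a smooth odd function $a$ on $\RR/\ZZ$ with $a(\theta)=-\theta$ for $|\theta|\le\frac14$. The function $a'(\theta)=a(\theta-\frac12)$ is also odd. Let $\psi_1$ and $\psi_2$ be smooth functions on $Z$ equal to $\varphi_1(\gamma_c)a$ and $\varphi_2(\gamma_c)a'$ near the circle around $c$.

The form $\omega_1+d\psi_1$ vanishes on $B$, and it represents $\varphi_1\in H^1(Z,B)$ because $a(0)=0$. Likewise $\omega_2+d\psi_2$ represents $\varphi_2\in H^1(Z,B')$. The cup product is thus the left-hand side of \eqref{eq:stokes}. The circle around $c$ contributes to the boundary term a multiple of
\[
\int_{\RR/\ZZ}\Bigl(a-a'+a\,\frac{da'}{d\theta}\Bigr)d\theta ,
\]
which is zero since the integrand is odd. We conclude by Proposition \ref{prop:cup}.
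\end{proof}

\begin{prop}\label{prop:lagrangian}
The space $\cP=\{\varphi_f:f\in M_2(\Gamma)\}$ is its own orthogonal in $\Hom(V,\CC)$.
\end{prop}

\begin{proof}
If $\varphi_f=0$, then $\omega_f$ has no residues and no periods, so $f=0$. Hence $\cP$ has dimension $\frac12\dim V$. The pairing is non-degenerate by Proposition \ref{prop:perfect}, so it is enough to show that $\cP$ is isotropic.

Let $f_1,f_2\in M_2(\Gamma)$. In the notation of \eqref{eq:reg}, choose smooth functions $\psi_j$ on $Y$ such that, for all $g$ and for $y$ large,
\[
\psi_j(gz)=F_j^*(g)+2\pi i\,a_0(f_j|g)\,x-F_j(gz)=2\pi a_0(f_j|g)\,y+O(e^{-2\pi y/N}).
\]
The form $\omega_{f_j}+d\psi_j$ is admissible and represents $\varphi_{f_j}$. Apply \eqref{eq:stokes}, with $\partial Z$ the union of the horocycles $y=R$. We have $\omega_{f_1}\wedge\omega_{f_2}=0$. Along $\partial Z$, the main terms of $\psi_1\omega_{f_2}$ and $\psi_2\omega_{f_1}$ are equal, and $d\psi_2$ is exponentially small. So $\langle\varphi_{f_1},\varphi_{f_2}\rangle=O(Re^{-2\pi R/N})$, and we let $R\to\infty$.
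\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairing}]
Proof of (i). The map $\varphi\mapsto\varphi\circ(1-\frac12\nu)$ has determinant $1$ and sends $\Lambda^*$ onto $\Lambda'^*$. By Proposition \ref{prop:perfect}, the Gram matrix of the pairing on $\Lambda^*$ has determinant $\pm1$. Its Pfaffian is rational, hence equal to $\pm1$. Now apply \eqref{eq:index}.

Proof of (ii). Let $\varphi_1,\varphi_2\in\tM^*\subset\Lambda^*$. We have $\varphi_2\circ\nu=h\circ\partial$ with $h(c)=\varphi_2(\gamma_c)$. Proposition \ref{prop:perfect} and \eqref{eq:boundary} give
\[
\langle\varphi_1,\varphi_2\rangle\equiv\tfrac12\langle\varphi_1,\varphi_2\circ\nu\rangle\equiv\tfrac12\sum_{e_c\text{ odd}}\varphi_1(\tau_c)\varphi_2(\tau_c)\pmod\ZZ .
\]
Since $\Ker\pi$ is a direct summand of $\tM$, the vector $(\varphi(\tau_c))_c$ runs over all $(a_c)\in\ZZ^\cC$ with $\sum e_ca_c=0$.

If only $e_c$ is odd, then $a_c$ is even. If only $e_c$ and $e_{c'}$ are odd, then $a_c\equiv a_{c'}\pmod 2$. So the sum is even when at most two widths are odd. If three cusps $c,c',c''$ have odd width, the vectors $e_{c'}[c]-e_c[c']$ and $e_{c''}[c]-e_c[c'']$ give an odd sum.

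Proof of (iii). If $\omega$ is admissible, so is $\sum_i\alpha_i^*\omega$, and by \eqref{eq:phiomega} it represents $\varphi_\omega\circ T_\alpha$. By Proposition \ref{prop:cup}, the assertion is the change of variables
\[
\int_{(\Gamma\cap\alpha^{-1}\Gamma\alpha)\backslash\mathfrak H}\alpha^*\omega_1\wedge\omega_2=\int_{(\alpha\Gamma\alpha^{-1}\cap\Gamma)\backslash\mathfrak H}\omega_1\wedge(\alpha^{-1})^*\omega_2 .
\]

Proof of (iv). By \cite[Theorem 8.6]{PP1}, in the form given in \cite[Theorem 2.18]{Lec}, the Petersson product $(f_1,f_2)$ is a fixed non-zero multiple of $\langle\varphi_{f_1},\overline{\varphi_{f_2}}\rangle$. By Proposition \ref{prop:lagrangian}, its radical is isomorphic to $\cP\cap\overline\cP$. This space is stable under complex conjugation, so it is the complexification of its subspace of purely imaginary elements. That subspace is $\{\varphi_f:f\in\mathcal N\}$. Finally $\dim_\RR\mathcal N=\dim_\RR\Ker(\tp\otimes\RR)$, since the source and target of $\tp\otimes\RR$ have the same dimension.
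\end{proof}

\section{The generalized Jacobian}

\subsection{Comparison of the two lifts}\label{sec:comparison}
Let $K=\CC(X)$. For $c\in\cC$, let $K_c$ be the completion of $K$ at $c$ and $\mathfrak m_c$ the maximal ideal of its valuation ring. As in \cite[\S2.2]{YY} and \cite[\S3.1.1]{Lec}, the group $J^\#(\CC)$ is the degree zero part of
\[
\Bigl(\Div(Y)\oplus\bigoplus_{c\in\cC}K_c^\times/(1+\mathfrak m_c)\Bigr)\Big/K^\times ,
\]
compatibly with $\Aut(\CC/k)$. Here $h\in K^\times$ is sent to its divisor on $Y$ together with its classes at the cusps. Write $[q_c]$ and $\iota_c(\lambda)$ for the classes of $q_c$ and of $\lambda\in\CC^\times$ placed at $c$. Then $\iota=\sum_c\iota_c$ and $\delta^{\alg}(D)=\sum n_c[q_c]$.

Let $\Res_c$ be the linear form $f\mapsto\Res_c\omega_f=e_c\,a_0(f|g_c)$, so that $\tp(\gamma_c)=2\pi i\Res_c$. The following formula is classical. We include a proof in order to fix the sign.

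\begin{lem}\label{lem:torus}
For $\lambda\in(\CC^\times)^\cC$, we have $\AJ(\iota(\lambda))=-\sum_c\log(\lambda_c)\Res_c$.
\end{lem}

\begin{proof}
Choose a non-constant $h\in K$ with $h(c)=\lambda_c$ for all $c$. Then $\iota(\lambda)=-[\dv h]$. Let $\beta$ be a path from $\infty$ to $0$ in $\PP^1$ avoiding the $\lambda_c$. The chain $h^*\beta$ lies in $Y$ and has boundary $\dv h$.

Let $w$ be the coordinate on $\PP^1$ and fix a cusp $c_0$. The trace $h_*\omega_f$ has at most simple poles, so it is determined by its residues:
\[
h_*\omega_f=\sum_c\Res_c(f)\,d\log\frac{w-\lambda_c}{w-\lambda_{c_0}} .
\]
Thus $\int_{h^*\beta}\omega_f=\sum_c\Res_c(f)\log(\lambda_c/\lambda_{c_0})$, with logarithms independent of $f$. The lemma follows since $\sum_c\Res_c=0$.
\end{proof}

\begin{lem}\label{lem:limit}
When $P\in Y$ tends to the cusp $c$, the point $[q_c]-[P]-\iota_c(-q_c(P))$ tends to $0$ in $J^\#(\CC)$.
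\end{lem}

\begin{proof}
Choose $h\in K$ with $h/q_c\in1+\mathfrak m_c$ and $h(c')=1$ for the other cusps $c'$. Write $\dv h=(c)+E$. For $P$ near $c$, put $a=h(P)$ and write $\dv(h-a)=(P)+E_P$. The divisors $E$ and $E_P$ are supported on $Y$, and $E_P$ tends to $E$. The functions $h$ and $h-a$ give the relations
\[
[q_c]+[E]=0,\qquad[P]+[E_P]+\iota_c(-a)+\sum_{c'\ne c}\iota_{c'}(1-a)=0 .
\]
The point under consideration is therefore
\[
[E_P-E]+\iota_c\bigl(a/q_c(P)\bigr)+\sum_{c'\ne c}\iota_{c'}(1-a),
\]
and each of these terms tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} \textup{(i)}]
Let $P_c\in Y$ be the image of $g_c(iy)$, so that $q_c(P_c)=e^{-2\pi y/e_c}$. By Lemma \ref{lem:limit},
\[
\delta^{\alg}(D)-\iota\bigl(((-1)^{n_c})_c\bigr)=\lim_{y\to\infty}\sum_cn_c\bigl([P_c]+\iota_c(e^{-2\pi y/e_c})\bigr).
\]
By Lemma \ref{lem:torus}, the image under $\AJ$ of the sum on the right is represented by
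\[
f\mapsto\sum_cn_c\bigl(F(g_c(iy))+2\pi y\,a_0(f|g_c)\bigr).
\]
By \eqref{eq:reg}, this converges to $f\mapsto\sum n_cF^*(g_c)$, which represents $\AJ(\delta^{\an}(D))$. This proves the formula.

If $c(\Gamma)\le2$, the vector $((-1)^{n_c})_c$ is diagonal, so $\iota$ kills it. If $N$ is even, it lies in $\mu_N^\cC$. If $c(\Gamma)\ge3$, the difference of two cusps gives the vector $(-1,-1,1,\dots,1)$. This vector is not diagonal, and it lies in $\CC^\times\cdot\mu_N^\cC$ only if $N$ is even.
\end{proof}

\begin{rem}\label{rem:sign}
The proof applies to any compact Riemann surface with finitely many marked points and uniformizers. The sign can be checked by hand on $\PP^1$, with $\cC=\{0,1,\infty\}$ and uniformizers $w$, $1-w$, $1/w$. Let $D=[0]-[\infty]=\dv w$. All leading coefficients of $w$ are $1$, so $\delta^{\alg}(D)=0$. The leading coefficients of $1-w$ at $0$ and $\infty$ are $1$ and $-1$. So the regularized integral of $d\log(1-w)$ from $\infty$ to $0$ is an odd multiple of $\pi i$, and $\delta^{\an}(D)\ne0$.

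This is the sign of the tame symbol. It is omitted when Weil reciprocity is applied to two modular units in the proof of \cite[Theorem 1.4]{Lec}. The exponent $n^2$ stated there must be doubled when $nN$ is odd and $c(\Gamma)\ge3$. An example is $\Gamma_1(5)$, where $n=1$.
\end{rem}

\subsection{Hodge realizations and Cartier duality}\label{sec:hodge}
We use Deligne's theory \cite[\S\S10.1--10.2]{Del74}. A $1$-motive $[L\xrightarrow{u}G]$ over $\CC$ has Betti realization
\[
\{(v,l)\in\operatorname{Lie}G\times L:\ \exp v=u(l)\}.
\]
This is a mixed Hodge structure. Its $W_{-1}$ is $H_1(G)$, its $W_{-2}$ is the homology of the torus of $G$, and $\Fil^0$ is the kernel of the $\CC$-linear projection to $\operatorname{Lie}G$. The realization functor is fully faithful, and it turns Cartier duality into $\Hom(-,\ZZ(1))$.

By the \textit{graded pieces} of a morphism of $1$-motives we mean the induced maps on the lattices, the abelian quotients and the tori.

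\begin{lem}\label{lem:descent}
Let $\MM_1,\MM_2$ be $1$-motives over $k$. A morphism $\phi:\MM_{1,\CC}\to\MM_{2,\CC}$ whose graded pieces are defined over $k$ is defined over $k$.
\end{lem}

\begin{proof}
For $\rho\in\Aut(\CC/k)$, the morphism $\phi^\rho-\phi$ has zero graded pieces. Its semi-abelian part then factors through a homomorphism from an abelian variety to a torus, so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} \textup{(ii)} and \textup{(iii)}]
By part (i), $\delta^{\an}(D)$ is the class of $((-q_c)^{n_c})_c$. Hence $\MM^{\an}$ and $\MM^{\alg}$ are defined over $k$ if the marking is. For any marking, $q_c$ is an $e_c$-th root of $1/j$ modulo $1+\mathfrak m_c$. So modulo $\iota(\prod\mu_{e_c})$, both lifts are independent of the marking and commute with $\Aut(\CC/k)$.

We next compute the realizations. The map $(\tp,\partial)$ sends $\Lambda$ to the Betti realization of $\MM^{\an}$. It is an isomorphism, being a morphism of extensions of $\ZZ[\cC]^0$ by $H_1(Y,\ZZ)$. If $\partial m=\sum n_c[c]$, then $\tp(\frac12\nu m)=\pi i\sum n_c\Res_c$, and this represents $\iota(((-1)^{n_c})_c)$ by Lemma \ref{lem:torus}. By part (i), the same map therefore identifies $\Lambda'$ with the Betti realization of $\MM^{\alg}$.

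Similarly, since $\tp(\tau_c)=\frac{2\pi i}{e_c}\Res_c$, the period lattice of $J^\#/\iota(\prod\mu_{e_c})$ is $\tp(\Ker\partial)$. The map $\tp$ is injective on $\Ker\partial$, which is torsion-free and contains $H_1(Y,\ZZ)$ with finite index. This proves (iii).

In all three cases the mixed Hodge structure on $V$ is the same. We have $W_{-2}=\sum\QQ\gamma_c$ and $W_{-1}=H_1(Y,\QQ)$, and $\Fil^0$ is the annihilator of $\cP$. Identify $V^*=\Hom(V,\QQ)$ with $\Hom(V,\QQ(1))$ by means of $2\pi i$. Then $\Fil^0V^*=\cP$, the space $W_{-2}V^*$ consists of the forms $h\circ\partial$, and $W_{-1}V^*$ consists of the forms killing all the $\gamma_c$.

Define $\Phi:V^*\to V$ by $\psi(\Phi(\varphi))=\langle\varphi,\psi\rangle$ for all $\psi\in V^*$. By Proposition \ref{prop:lagrangian}, $\Phi$ respects $\Fil^0$. By \eqref{eq:boundary},
\begin{equation}\label{eq:graded}
\Phi(h\circ\partial)=-\sum_ch(c)\gamma_c,\qquad\partial\Phi(\varphi)=\sum_c\varphi(\gamma_c)[c],
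\end{equation}
so $\Phi$ respects the weights. By Proposition \ref{prop:perfect}, we have $\Phi(\Lambda^*)=\Lambda'$. Hence $\Phi$ is an isomorphism of integral mixed Hodge structures $\Lambda^*\to\Lambda'$. It comes from an isomorphism $(\MM^{\an})^\vee\to\MM^{\alg}$ over $\CC$.

By \eqref{eq:graded}, the induced maps on lattices and tori are, up to sign, those given by the identification of $\ZZ[\cC]^0$ with the character group of the torus of $J^\#$. Elements of $W_{-1}V^*$ are represented by forms vanishing near the cusps, and for these Proposition \ref{prop:cup} gives the cup product on $H^1(X)$. So the induced map on abelian quotients is, up to sign, the inverse of the principal polarization of the Jacobian of $X$. These three maps are defined over $k$, and Lemma \ref{lem:descent} completes the proof of (ii).
\end{proof}

\subsection{The rank of the generalized cuspidal group}

\begin{proof}[Proof of Theorem \ref{thm:main} \textup{(iv)}]
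We use the notation of \S\ref{sec:period}. For a unit $u$ we have $\delta^{\alg}(\dv u)=-\iota((u_c)_c)$. If this point is torsion, then $\cL(u)=0$. Conversely, some power of $u$ is a constant times a product of the $\mathfrak g_a^{\pm12N}$. The leading coefficients of these are positive real numbers times roots of unity. So if $\cL(u)=0$, all the ratios $u_c/u_{c'}$ are roots of unity, and the point is torsion. The image of $\delta^{\alg}$ therefore has the same rank as the abelian group $\cL(\mathcal U)$.

To see that this rank is $r(\Gamma)$, we must show that $\Ker(\cL\otimes\CC)\subset\CC[\cC]^0$ is defined over $\QQ$. Taking absolute values in Weil reciprocity shows that the form
\[
(u,u')\mapsto\sum_c\ord_c(u')\log|u_c|
\]
is symmetric. Hence $\Ker(\cL\otimes\CC)$ is the annihilator of the image $\mathcal R^\Gamma\subset\CC^\cC/\CC$. Galois conjugate characters have the same $N_\chi$. So $\mathcal R^\Gamma$ is stable under $\Aut(\CC)$ acting on the values of functions, and it is defined over $\QQ$. The same then holds for its annihilator.

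By part (i), the image of $\delta^{\an}$ also has rank $r(\Gamma)$. Thus $\tp(\tM)$ has rank $2g(\Gamma)+c(\Gamma)-1+r(\Gamma)$. By Theorem \ref{thm:period} this is the dimension of its real span, so it is discrete.
\end{proof}

\subsection{Applications to self-duality}

\begin{proof}[Proof of Theorem \ref{thm:X0p}]
Modulo principal units, the uniformizers of the marking $(1,S)$ are $j^{-1}$ and $(j\circ w_p)^{-1}$, where $w_p(z)=-1/pz$. So the marking is defined over $\QQ$, and $\delta^{\alg}=\delta^{\#,\alg}$. We have $\tp(\{S,1\})(f)=-L(f,1)$ by \cite[Proposition 2.1]{Lec}, so $\delta^{\an}=\delta^{\#,\an}$. There are two cusps, and the result follows from Theorem \ref{thm:main} (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ladic}]
Let $\MM^\natural$ be the $1$-motive given by $\delta^{\natural,\alg}$. It is defined over $k$ by \S\ref{sec:hodge}. The isogeny $\MM^{\alg}\to\MM^\natural$ has degree prime to $\ell$. So $\mathcal V_\ell=\Lambda'_\ell$, where the subscript on a lattice denotes the tensor product with $\ZZ_\ell$.

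A multiple of $\Phi$ is an isogeny $(\MM^\natural)^\vee\to\MM^\natural$, and it is defined over $k$ by Lemma \ref{lem:descent}. Hence $\Psi(m,m')=\Phi^{-1}(m)(m')$ is a Galois equivariant pairing on $V\otimes\QQ_\ell$ with values in $\QQ_\ell(1)$. It is perfect on $\Lambda_\ell\times\Lambda'_\ell$ by Proposition \ref{prop:perfect}.

By Theorem \ref{thm:pairing} (iii), the operators $T_\beta$ and $T_{\beta^{-1}}$ are adjoint for $\Psi$. For $\Gamma_0(N)$ and $\Gamma_1(N)$, the commutative Hecke algebra acts on $V$ \cite[Theorem 2.11]{Lec}, and its standard generators satisfy $T_{\beta^{-1}}=W_NT_\beta W_N^{-1}$. If $\ell$ is odd, then $\Lambda_\ell=\Lambda'_\ell$ and the proof is finished.

Let $\ell=2$ and let $\alpha$ be as in (H). All widths are odd, so $\Lambda_2=\tM\otimes\ZZ_2$. We use $T_\alpha$ to pass from one lattice to the other.

\begin{lem}\label{lem:T2}
We have $T_\alpha\Lambda'_2\subset\Lambda_2$. Moreover $T_\alpha$ acts invertibly on $\ZZ_2[\cC]^0$ and on $\sum_c\ZZ_2\tau_c$.
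\end{lem}

\begin{proof}
The group $\Gamma$ surjects onto $\SL_2(\FF_2)$ and is normalized by $\alpha$ modulo $N$. So $\Gamma\backslash\Gamma\alpha\Gamma$ maps bijectively onto the three left $\SL_2(\ZZ)$-orbits of integral matrices of determinant $2$. For $g\in\SL_2(\ZZ)$, the set $\Gamma\alpha\Gamma g$ is stable under right multiplication by $T^N$. Hence there are $h,h'\in\SL_2(\ZZ)$ with
\[
\Gamma\alpha\Gamma g=\Gamma h\mat2001\sqcup\Gamma h'\mat1002\sqcup\Gamma h'\mat1N02 .
\]
By \eqref{eq:extension}, $T_\alpha$ sends $[\Gamma g\infty]$ to $[\Gamma h\infty]+2[\Gamma h'\infty]$, and $\tau(g)$ to $2\tau(h)+\tau(h')$.

If $v$ is the first column of $g$ modulo $N$, the first columns of $h$ and $h'$ lie in $\Gamma\cdot2^{-1}\alpha v$ and $\Gamma\cdot\alpha v$. So $\Gamma g\infty\mapsto\Gamma h\infty$ and $\Gamma g\infty\mapsto\Gamma h'\infty$ are permutations of $\cC$. The second assertion follows by reduction modulo $2$.

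Put $\eta=\mat1{1/2}01$. The widths being odd, $\Lambda'_2$ is generated by the $\tau_c$ and the symbols $\{g\eta,g'\eta\}$. The three triangular matrices above send $\frac12$ to $1$, $\frac14$ and $\frac14+\frac N2$. By \eqref{eq:extension},
\[
\sum_i\{1,\alpha_ig\eta\}\equiv\tau(h)+\tfrac{N+1}2\,\tau(h')\equiv0\pmod{\tM}.
\]
So $T_\alpha\{g\eta,g'\eta\}\in\tM$, which proves the first assertion.
\end{proof}

The characteristic polynomial of $T_\alpha$ on $V$ has integer coefficients. Let $\epsilon$ be the projector of $V\otimes\QQ_2$ onto the part where the eigenvalues of $T_\alpha$ are not units. By Hensel's lemma, $\epsilon\in\ZZ_2[T_\alpha]$. So $\epsilon$ acts on $H_1(Y,\ZZ_2)$ and on $H_1(X,\cC,\ZZ_2)$. By Lemma \ref{lem:T2}, it kills $\ZZ_2[\cC]^0$ and $\Ker\pi$.

Let $m\in\Lambda_2+\Lambda'_2$. The element $\pi(\epsilon m)=\epsilon\pi(m)$ of $H_1(X,\cC,\ZZ_2)$ has zero boundary, so it equals $\pi(m')$ for some $m'\in H_1(Y,\ZZ_2)$. Applying $\epsilon$ to $\epsilon m-m'$ gives $\epsilon m=\epsilon m'$. Therefore
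\[
\epsilon(\Lambda_2+\Lambda'_2)\subset H_1(Y,\ZZ_2)\subset\Lambda_2 .
\]
Together with Lemma \ref{lem:T2}, this shows that $\Theta=(1-\epsilon)T_\alpha+\epsilon$ sends $\Lambda'_2$ into $\Lambda_2$. The determinant of $\Theta$ is a unit, and the two lattices differ by the unipotent map $1+\frac12\nu$. Hence $\Theta\Lambda'_2=\Lambda_2$.

The operator $T_\alpha$ respects the mixed Hodge structure of $V$, and its graded pieces come from a correspondence defined over $k$. By Lemma \ref{lem:descent}, a multiple of $T_\alpha$ is an endomorphism of $\MM^\natural$ over $k$. So $\Theta$ commutes with the Galois action. For $\Gamma_0(N)$ and $\Gamma_1(N)$, with $\alpha=\mat1002$, it also commutes with the Hecke algebra. The pairing $(m,m')\mapsto\Psi(\Theta m,m')$ on $\mathcal V_2=\Lambda'_2$ has the required properties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPR} D.~Bernardi and B.~Perrin-Riou, \emph{Symboles modulaires et produit de Petersson}, arXiv:2001.02586.

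\bibitem{BdJS} S.~Bloch, R.~de Jong and E.~C.~Sert\"oz, \emph{Heights on curves and limits of Hodge structures}, arXiv:2206.01220.

\bibitem{Del74} P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES \textbf{44} (1974), 5--77.

\bibitem{Del89} P.~Deligne, \emph{Le groupe fondamental de la droite projective moins trois points}, in: Galois groups over $\QQ$, MSRI Publ. \textbf{16}, Springer, 1989, 79--297.

\bibitem{Hat} A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem{IY} F.~Ivorra and T.~Yamazaki, \emph{Nori motives of curves with modulus and Laumon $1$-motives}, arXiv:1609.08279.

\bibitem{KL} D.~Kubert and S.~Lang, \emph{Modular units}, Grundlehren Math. Wiss. \textbf{244}, Springer, 1981.

\bibitem{Lec} E.~Lecouturier, \emph{Mixed modular symbols and the generalized cuspidal $1$-motive}, arXiv:1907.07257; Trans. Amer. Math. Soc. \textbf{374} (2021), 2823--2872.

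\bibitem{Man} Yu.~I.~Manin, \emph{Parabolic points and zeta functions of modular curves}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{36} (1972), 19--66.

\bibitem{PP1} V.~Pa\c{s}ol and A.~A.~Popa, \emph{Modular forms and period polynomials}, arXiv:1202.5802.

\bibitem{PP2} V.~Pa\c{s}ol and A.~A.~Popa, \emph{On the Petersson scalar product of arbitrary modular forms}, arXiv:1204.0502.

\bibitem{Ser} J.-P.~Serre, \emph{Algebraic groups and class fields}, Grad. Texts in Math. \textbf{117}, Springer, 1988.

\bibitem{Ste} G.~Stevens, \emph{Arithmetic on modular curves}, Progr. Math. \textbf{20}, Birkh\"auser, 1982.

\bibitem{Was} L.~C.~Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Grad. Texts in Math. \textbf{83}, Springer, 1997.

\bibitem{YY} T.~Yamazaki and Y.~Yang, \emph{Rational torsion on the generalized Jacobian of a modular curve with cuspidal modulus}, arXiv:1606.06362.

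\end{thebibliography}

\end{document}
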